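# Ray optics in photonic crystals without a gap condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Nittis and Lein derived ray optics in a slowly modulated photonic crystal for light prepared in a simple, globally isolated band that is not a ground state band. We remove all of these spectral hypotheses. For every medium in their class, and in a larger one, we construct a ray flow on all bands at once. We prove that almost every ray exists for all time, whatever crossings and degeneracies are present. Along these rays we prove an Egorov theorem in operator norm with an explicit rate, and we deduce the ray optics limit for unprepared fields. Along rays that meet no crossing we obtain an expansion to all orders. This contains the scalar part of their theorem and corrects the non-scalar part.

## 1. Known results and what is new

Let λ be the ratio of the lattice spacing to the modulation length. The strongest result I know for modulated photonic crystals is [DL, Theorem 3.7], which builds on Stiepan and Teufel [ST]. It gives ray optics with error $O(\lambda^2)$ under three restrictions:

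- the band is simple, isolated over the whole Brillouin zone, and not a ground state band;
- the field is prepared in that band;
- the modulation multiplies ε and μ by scalars.

The first restriction is severe. A layered or columnar crystal has no such band (§8).

Other related results fall into three groups.

- **Separated eigenvalues.** Egorov expansions with multiplicities are known [PST, BG]. For matrix symbols they hold up to logarithmic times [As].
- **Wigner measures.** Transport is known away from crossings [GMMP] and for unmodulated periodic Maxwell equations [MP].
- **Crossings of a prescribed type.** Conical crossings are treated in [Ha, LT], and crossings along a hypersurface in [Ha, WW, DFJ, FLR1, FLR2]. These works assume the structure of the crossing.

Here nothing is assumed about the band structure. To my knowledge, Theorems 1–3 below give the first ray optics limit for modulated crystals with this property. Theorem 4 extends [DL] to local gaps, any multiplicity, general modulations and all orders; its algebra is standard adiabatic theory. Almost-everywhere flows were used earlier for semiclassical limits of scalar equations with rough potentials [AFFGP].

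## 2. Setting and results

### 2.1 The medium

Let $\Gamma\subset\mathbb R^3$ be a lattice with dual $\Gamma^*$. Put $\mathfrak h=L^2(\mathbb R^3/\Gamma,\mathbb C^6)$ and $P=\mathbb R^3\times\mathbb R^3/\Gamma^*$, with points $z=(r,k)$. Throughout,
$$B\in C_b^\infty\big(\mathbb R^3_r;\,L^\infty(\mathbb R^3_y/\Gamma,\mathbb C^{6\times6})\big)$$
has a uniformly bounded inverse. We use a representative that is smooth in $r$ for almost every $y$. Write $B^{-*}=(B^*)^{-1}$, $A=(BB^*)^{-1}$, $B_\lambda(x)=B(\lambda x,x)$ and $A_\lambda(x)=A(\lambda x,x)$.

Maxwell's equations for $\Psi=(\mathbf E,\mathbf H)$, in macroscopic time, are
$$i\lambda A_\lambda\partial_t\Psi=\mathrm{Rot}\,\Psi,\qquad \mathrm{Rot}=\sum_jJ_j(-i\partial_j),\qquad J_j=\begin{pmatrix}0&-e_j^\times\\ e_j^\times&0\end{pmatrix}.$$
Then $u=B_\lambda^{-1}\Psi$ evolves under the unitary group
$$U_t=e^{-itH_\lambda/\lambda},\qquad H_\lambda=B_\lambda^*\,\mathrm{Rot}\,B_\lambda .$$
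We call $u$ *source-free* if both $\mathbb C^3$-components of $B_\lambda^{-*}u$ are divergence-free. For gyrotropic media, Ψ stands for the positive frequency part of the field, as in [DL].

Theorems 1 and 3 use one further hypothesis.

**(An)** $B=\mathrm{diag}(\tau_\varepsilon(r),\tau_\mu(r))\,B_{\rm an}(r)$, where $\tau_\varepsilon,\tau_\mu>0$ are smooth and $r\mapsto B_{\rm an}(r)\in L^\infty$ is real-analytic.

Every medium of [DL] satisfies (An), with $B_{\rm an}=W^{1/2}$ independent of $r$, where $W$ is their periodic weight. No regularity in $y$ is required.

### 2.2 Observables

Let $\mathcal S$ be the space of $f\in C_b^\infty(\mathbb R^6,\mathcal B(\mathfrak h))$ satisfying $f(r,k-\gamma^*)=e^{i\gamma^*y}f(r,k)e^{-i\gamma^*y}$ for $\gamma^*\in\Gamma^*$. We regard such equivariant objects as living on $P$. Let $\mathrm{Op}(f)$ be the Weyl quantization $r\mapsto i\lambda\nabla_k$, carried to $L^2(\mathbb R^3,\mathbb C^6)$ by the Zak transform.

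We use the following standard facts [Te, Appendices A and B].

- $\mathrm{Op}(f)^*=\mathrm{Op}(f^*)$, and $\|\mathrm{Op}(f)\|$ is bounded by finitely many seminorms of $f$.
- $\mathrm{Op}(f)\mathrm{Op}(g)$ has a complete expansion in operator norm, uniformly on bounded subsets of $\mathcal S$. It is given by the Moyal product
$$f\sharp g=fg-\tfrac{i\lambda}2\{f,g\}+\cdots,\qquad \{f,g\}=\partial_kf\cdot\partial_rg-\partial_rf\cdot\partial_kg .$$
- The coefficients of an asymptotic expansion $\sum\lambda^n\mathrm{Op}(f_n)$ are unique. We call an operator family with such an expansion a ΨDO.
- A multiplication symbol $f(r,y)$ quantizes to $f(\lambda x,x)$.

The symbol ♯ always denotes the product of formal series. It is local, so it also applies to locally defined and rectangular symbols.

Observables are the forms $\langle u,\mathrm{Op}(f)u\rangle$. They include those of [DL], after the substitution $f\mapsto W^{-1/2}fW^{1/2}$. Up to constants, $f=\rho(r)$ gives the local energy and $f=\rho B^*J_jB$ gives the local Poynting vector.

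### 2.3 The ray space

Let $R(k)=\sum_jJ_j(-i\partial_{y_j}+k_j)$, with its $k$-independent domain $\mathfrak d\subset\mathfrak h$. Put
$$H(z)=B(r)^*R(k)B(r),\qquad \Sigma=\{(z,\omega):\ \omega\in\sigma(H(z)),\ \omega\neq0\}.$$

Call $(z_0,\omega_0)\in\Sigma$ *tame* if there are a neighbourhood $\mathcal U$ of $z_0$ and an open interval $I\ni\omega_0$ with $0\notin I$ such that, on $\mathcal U$,
$$1_I(H)=\pi_1+\dots+\pi_n,\qquad H\pi_j=\Omega_j\pi_j,\qquad \Omega_l-\Omega_j=s^{m_{lj}}e_{lj}\quad(l\ne j).\tag{1}$$
Here all functions are smooth, and the $\pi_j$ are nonzero, mutually orthogonal projections. The $m_{lj}$ are positive integers, the $e_{lj}$ do not vanish, $s(z_0)=0$, and $ds\neq0$. If $n=1$ we speak of a *gap point*, and otherwise of a *wall point*.

The germs at $z_0$ of the pairs $(\Omega_j,\pi_j)$ are unique up to order. Indeed, two decompositions agree up to a permutation on each side of $\{s=0\}$. The two permutations coincide because the $\Omega_j$ have distinct Taylor series at $z_0$.

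Let $\tilde X$ be the set of all these germs. The germs of one $\Omega_j$ at the points of $\mathcal U$ form a *chart*, and the $n$ charts given by (1) are disjoint. So $\tilde X$ is a Hausdorff, second countable 6-manifold with a local diffeomorphism $p:\tilde X\to P$. It carries a smooth function Ω, a smooth projection π, and the bundle $E=\operatorname{ran}\pi$ of locally constant rank.

The *order* of the germ of $\Omega_j$ is $\max_l m_{lj}$ at a wall point and 0 at a gap point. We use the following notation.

- $X^\circ$ is the set of germs at gap points. It is also an open subset of Σ.
- $X$ is $\tilde X$ without the closed set of wall germs at which $\{\Omega,s\}=0$.
- $\Phi_t$ is the flow on $X$ of the **ray equations** $\dot r=\nabla_k\Omega$, $\dot k=-\nabla_r\Omega$.
- $X_T$ is the open set of points whose ray exists for $|t|\le T$, and $X_\infty=\bigcap_TX_T$.

At a wall, a ray follows the smooth branch rather than the band with the same index.

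**Polarization.** For a local orthonormal frame $v:\mathbb C^{\operatorname{rank}E}\to E$, put $\phi=Bv$ and
$$\eta=-\tfrac i2\Big(\sum_jJ_j\partial_{r_j}\phi+\Omega\,\partial_rA\cdot\partial_k\phi+\{\Omega,A\phi\}\Big),\qquad\Theta=\phi^*\eta.\tag{2}$$
By §4, the equation $i\dot c=\Theta c$ along a ray defines a frame-independent unitary map $\mathcal T_t(x):E_x\to E_{\Phi_tx}$. For a section $a$ of $\operatorname{End}E$, put
$$a_t=\mathcal T_t^*\,(a\circ\Phi_t)\,\mathcal T_t ,$$
extended by zero where $\Phi_t$ is undefined. Its generator is
$$\mathcal L(v\alpha v^*)=v\big(\{\Omega,\alpha\}+i[\Theta,\alpha]\big)v^*.$$

For compactly supported $a$, put
$$[a](z)=\sum_{px=z}a(x)\pi(x)\in\mathcal S,\qquad \hat a=\mathrm{Op}([a]).$$
Distinct points over $z$ have orthogonal fibres, so $[ab]=[a][b]$.

### 2.4 Results

**Theorem 1 (almost every ray is complete).** Assume (An). Then $X\setminus X_\infty$ has measure zero. So does the subset of $P$ given by
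$$\mathcal N=\{k=0\}\cup\{z:\ (z,\omega)\in\Sigma\setminus(X^\circ\cap X_\infty)\text{ for some }\omega\}.$$

**Theorem 2 (Egorov theorem through crossings).** Let $K\subset X$ be compact, let $m$ be the largest order of a point of $K$, and let $|t|\le T$. Let $a\in C_c^\infty(X,\operatorname{End}E)$. Suppose that $\Phi_{-\sigma}(\operatorname{supp}a)$ is defined and lies in $K$ for all σ between 0 and $t$. Then
$$\|U_t^*\,\hat a\,U_t-\widehat{a_t}\|\le C\lambda^{1/(m+1)} .$$
The constant depends only on the medium, $K$, $T$ and finitely many seminorms of $a$.

This applies to every $a\in C_c^\infty(X_T,\operatorname{End}E)$. Under (An), $X_T$ is open and of full measure.

**Theorem 3 (ray optics with no spectral hypothesis).** Assume (An). Let $u_\lambda$, for a sequence $\lambda\to0$, be source-free unit vectors with the following two properties.

1. $\lim_{L\to\infty}\limsup_\lambda\|1_{(L,\infty)}(|H_\lambda|)u_\lambda\|=0$.
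2. There is a probability measure $w$ on $P$ with $w(\mathcal N)=0$ such that $\langle u_\lambda,\mathrm{Op}(\theta)u_\lambda\rangle\to\int\theta\,dw$ for all scalar $\theta\in C_c^\infty(P)$.

Along a subsequence there is a positive $\operatorname{End}E$-valued measure μ on $X^\circ$ with $\langle u_\lambda,\hat au_\lambda\rangle\to\int\operatorname{tr}(a\,d\mu)$ for all $a\in C_c^\infty(X^\circ,\operatorname{End}E)$. For any such subsequence, $\operatorname{tr}\mu$ is a probability measure carried by $X_\infty$, and for every $f\in\mathcal S$
$$\langle U_tu_\lambda,\mathrm{Op}(f)U_tu_\lambda\rangle\longrightarrow\int\operatorname{tr}\big((\pi f\pi)_t\,d\mu\big)\tag{3}$$
as distributions in $t\in\mathbb R$. For scalar $f$ the convergence is locally uniform in $t$, and the limit is $\int f\circ p\circ\Phi_t\;d\operatorname{tr}\mu$.

Condition 1 holds if $\|\mathrm{Rot}\,\Psi_\lambda\|$ is bounded. The condition $w(\mathcal N)=0$ holds for every absolutely continuous $w$, and for a point mass at almost every point.

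For the last theorem, let $\pi_\lambda=\pi+O(\lambda)$ be the superadiabatic Moyal projection on $X^\circ$, constructed in §4. Put $q(a)=\pi_\lambda\sharp a\sharp\pi_\lambda$. In this formula $a$ is read as a scalar function if $E$ has rank one, and as $a\pi$ otherwise. Let $Q_N(a)$ be the quantization of $\sum_{px=z}q(a)(x)$, truncated modulo $\lambda^N$. For $f\in\mathcal S$, define the formal series $f^\flat=\pi f\pi+O(\lambda)$ by
$$q(f^\flat)=\pi_\lambda\sharp f\sharp\pi_\lambda.$$

**Theorem 4 (higher orders away from crossings).** There is a formal series $\mathcal L_\lambda=\mathcal L+\lambda\mathcal L_1+\cdots$ of differential operators on $\operatorname{End}E|_{X^\circ}$ with the following property.

Let $\chi\in C_c^\infty(X_T,\mathbb R)$. Suppose that, for $|t|\le T$, the set $\Phi_t(\operatorname{supp}\chi)$ lies in $X^\circ$ and $p$ is injective on it. Let $\chi'$ be a cutoff that equals 1 near $\operatorname{supp}\chi$ and is supported close to it. Then for all $f\in\mathcal S$, all $N$ and $|t|\le T$,
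$$\big\|Q_N(\chi)\big(U_t^*\mathrm{Op}(f)U_t-Q_N(\chi'e^{t\mathcal L_\lambda}f^\flat)\big)Q_N(\chi)\big\|\le C\lambda^N.\tag{4}$$

If $E$ has rank one and $N=2$, one may replace $e^{t\mathcal L_\lambda}f^\flat$ by $(f^\flat_0+\lambda f_1^\flat)\circ\Phi^\lambda_t$. Here $\Phi^\lambda$ is the flow of the vector field
$$a\mapsto\{\Omega+\lambda\Omega^{(1)},a\}-\lambda\,d\mathcal A(V_\Omega,V_a),\tag{5}$$
where $V_a=\{a,\cdot\}$, $\mathcal A=iv^*dv$ and $\Omega^{(1)}=\Theta+\mathcal A(V_\Omega)$. In rank one, $f^\flat=f$ for scalar $f$.

The same statements hold with $\chi=\chi'=1$ on a bounded band that is uniformly isolated over all of $P$.

## 3. Proof of Theorem 1

**Lemma 5.** The nonzero spectrum of $H(z)$ consists of isolated eigenvalues of finite multiplicity. They satisfy $|\omega|\ge c\operatorname{dist}(k,\Gamma^*)$. The resolvent is smooth in $z$, and analytic if $B$ is analytic.

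*Proof.* On the Fourier mode $e^{i\gamma^*y}$, the operator $R(k)$ has eigenvalues $0,\pm|k+\gamma^*|$. Hence its partial inverse $R^+$ is compact, with norm $1/\operatorname{dist}(k,\Gamma^*)$ for $k\notin\Gamma^*$.

If $u\in D(H)\cap\operatorname{ran}H$, then $B^{-*}u\perp\ker R$. Therefore
$$\|u\|^2=\langle B^{-*}u,Bu\rangle=\langle B^{-*}u,R^+B^{-*}Hu\rangle .$$
Along an infinite orthonormal sequence in $\operatorname{ran}1_{[1/L,L]}(|H|)$, the right side would tend to zero. So this range is finite-dimensional. Applied to an eigenvector, the identity gives the lower bound.

Finally, $(H-\zeta)^{-1}=B^{-1}(R-\zeta A)^{-1}B^{-*}$, and $R-\zeta A:\mathfrak d\to\mathfrak h$ has the stated regularity. ∎

Differentiating $(R-\Omega A)\phi=0$ and using $\phi^*A\phi=1$ gives
$$\partial_{k_j}\Omega=\phi^*J_j\phi,\qquad\partial_{r_j}\Omega=-\Omega\,\phi^*(\partial_{r_j}A)\phi .\tag{6}$$
In particular, $|\nabla\Omega|\le C(1+|\Omega|)$ on $\tilde X$.

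The next lemma is a version of known results on analytic diagonalization [KP, PR, Au]. We prove the form we need. Call a subset of $\mathbb R^6$ *thin* if its 5-dimensional Hausdorff measure is zero.

**Lemma 6.** Under (An), the non-tame points of Σ project to a thin set $\mathcal Z\subset P$.

*Proof.* Countable unions of thin sets are thin, so we may always work locally.

*Step 1.* Let $d\not\equiv0$ be a vector-valued analytic function on a connected open set. We claim that near each point outside a thin set, $d=s^me$ with $m\ge0$, $s$ and $e$ analytic, $ds\ne0$, and $e$ nowhere zero.

Let $Z_m$, for $m\geq 1$, be the set where $d$ vanishes to order exactly $m$. Near a point of $Z_m$, some real component $s$ of a derivative of order $m-1$ has $ds\neq0$. There $Z_m$ lies in the hypersurface $\{s=0\}$, which we may take to be connected. Within this hypersurface, $Z_m$ is the zero set of the analytic function $\sum_{|\beta|<m}|\partial^\beta d|^2$.

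So $Z_m$ is locally either thin or the whole hypersurface. In the second case $d=s^me$, and $e\ne0$ near the hypersurface because the order is exactly $m$.

*Step 2.* We claim that an analytic Hermitian $n\times n$ matrix function $M$ is analytically diagonalizable near each point outside a thin set.

This is clear if $M$ is scalar. Otherwise, Step 1 gives $M-\operatorname{tr}M/n=s^me$, with $e$ Hermitian, traceless and nonzero. Thus $e$ has at least two distinct eigenvalues. Its Riesz projections split $M$ analytically into smaller blocks, and we conclude by induction on $n$.

*Step 3.* Merge identical eigenvalue functions and apply Step 1 to $\prod_{j<l}(\Omega_l-\Omega_j)$. If this product equals $s^me$, divide each factor by the highest possible power of $s$. The product of the quotients does not vanish identically on $\{s=0\}$. Hence the powers add up to $m$ and that product equals $e$. So no quotient vanishes. Keeping only the branches through a given point $(z_0,\omega_0)$ yields (1).

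*Step 4.* Since $R$ is block off-diagonal, $H=\tau_\varepsilon\tau_\mu\,B_{\rm an}^*RB_{\rm an}$. By Lemma 5, Riesz projections reduce $B_{\rm an}^*RB_{\rm an}$ near any nonzero eigenvalue to an analytic Hermitian matrix. Multiplication by a smooth positive function preserves tameness. ∎

*Proof of Theorem 1.* First consider the Hamiltonian flow on $\tilde X$, also written $\Phi_t$. It preserves Ω and the volume $dr\,dk$.

Suppose the ray from $x$ has a finite forward lifetime $t_*(x)$. By (6), $(p\Phi_tx,\Omega)$ converges to a point of Σ as $t\uparrow t_*$. If this point were tame, the ray would eventually stay in one of the $n$ disjoint charts of (1), and it could be continued. Hence $p\Phi_tx$ converges to a point of $\mathcal Z$.

We now use an argument of Aizenman [Ai]. Let $F$ be the set of $x$ with $|r|\le L$, $1/L\le|\Omega|\le L$ and $1/L\le t_*(x)\le L$. These rays have speed at most some $c_0$, and their projections stay in a bounded region. By Lemma 5 and compactness, there is a bound $n_0$ on the number of germs with $1/L\le|\Omega|\le L$ over any point of a bounded neighbourhood of that region.

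Cover the part of $\mathcal Z$ in this region by small balls $D_i$ of radii $\rho_i<c_0/L$, with $\sum\rho_i^5<\epsilon$. A ray whose projection ends in $D_i$ spends time at least $\rho_i/c_0$ over the doubled ball $2D_i$. By volume preservation,
$$|F|\le\sum_i\frac{c_0}{\rho_i}\int_0^L\big|\{x\in F:\ t<t_*(x),\ p\Phi_tx\in2D_i\}\big|\,dt\le\sum_i\frac{c_0Ln_0|2D_i|}{\rho_i}\le C\epsilon .$$
So $F$ is null. Letting $L\to\infty$, and arguing likewise for negative times, shows that almost every ray in $\tilde X$ is complete.

Let $\mathcal W$ be the 5-manifold of wall germs. The smooth map $(t,x)\mapsto\Phi_tx$ sends an open subset of $\mathbb R\times\mathcal W$ to $\tilde X$. It is critical wherever $\{\Omega,s\}(x)=0$. By Sard's theorem, the points whose rays meet $\tilde X\setminus X$ form a null set. Hence $X\setminus X_\infty$ is null.

Finally, $\mathcal N\subset\{k=0\}\cup\mathcal Z\cup p(\mathcal W)\cup p(X\setminus X_\infty)$, which is null. ∎

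## 4. Reduction to a bounded generator

The domain of $H(z)$ depends on $r$ in general. We therefore work with bounded functions of $H_\lambda$.

**Lemma 7.** For $g\in C_c^\infty(\mathbb R)$, the operator $g(H_\lambda)$ is a ΨDO with symbol $g^\sharp=g(H(z))+O(\lambda)$. One has $(g_1g_2)^\sharp=g_1^\sharp\,\sharp\,g_2^\sharp$. Moreover, $g^\sharp(z)=0$ if $g$ vanishes near $\sigma(H(z))$.

*Proof.* Let ζ be non-real and in a bounded set. Put $G_0=(R-\zeta A)^{-1}=B(H-\zeta)^{-1}B^*$. Solve $(R-\zeta A)\sharp G=1$ for $G=\sum\lambda^nG_n$ by the recursion
$$G_n=-G_0\sum_{j<n}\big((R-\zeta A)\sharp G_j\big)_{n-j}.$$
The sum involves only derivatives of positive order of $R-\zeta A$, and these are bounded. Hence $G_n$ and $RG_n$ lie in $\mathcal S$, with seminorms polynomially bounded in $|\operatorname{Im}\zeta|^{-1}$.

Since $R$ is affine in $k$, the identity $\mathrm{Rot}\,\mathrm{Op}(G_n)=\mathrm{Op}(R\sharp G_n)$ is exact. Thus
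$$(\mathrm{Rot}-\zeta A_\lambda)\sum_{n<N}\lambda^n\mathrm{Op}(G_n)=1+O(\lambda^N|\operatorname{Im}\zeta|^{-M_N}).$$
Also $\|(\mathrm{Rot}-\zeta A_\lambda)^{-1}\|\le C/|\operatorname{Im}\zeta|$. So $(H_\lambda-\zeta)^{-1}$ has the symbol $\varrho_\zeta=B^{-1}\sharp G\sharp B^{-*}$, with remainders of the same form.

Insert this in the Helffer–Sjöstrand formula [DS, Chapter 8],
$$g(H_\lambda)=\frac1\pi\int\bar\partial\tilde g(\zeta)\,(H_\lambda-\zeta)^{-1}\,d^2\zeta .$$
Here $\tilde g$ is an extension of $g$ supported near $\operatorname{supp}g$, with $\bar\partial\tilde g=O(|\operatorname{Im}\zeta|^\infty)$. This gives the expansion.

Multiplicativity follows from the uniqueness of symbols. The last claim follows from Stokes' theorem, since the coefficients of $\varrho_\zeta(z)$ are holomorphic off $\sigma(H(z))$. ∎

Near $x\in X^\circ$, define $\pi_\lambda=g^\sharp$, where $g$ is real, equals 1 near $\Omega(x)$, and has small support. By Lemma 7, $\pi_\lambda$ does not depend on $g$. It is a self-adjoint ♯-projection, and it ♯-commutes with every $g_1^\sharp$. The projections of distinct points over the same $z$ are ♯-orthogonal. By Stokes' theorem, $\pi_\lambda$ is the usual contour integral of the Moyal resolvent [PST].

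From now on, fix $L$ such that $|\Omega|<L$ on the rays under consideration. Choose real $\kappa,g\in C_c^\infty(\mathbb R)$ with $\kappa=1$ on $[-L,L]$ and $g(\omega)=\omega$ on $\operatorname{supp}\kappa$. Put
$$\hat h=g(H_\lambda),\qquad h=g^\sharp=h_0+\lambda h_1+\cdots,\qquad\mathcal K=\operatorname{ran}1_{[-L,L]}(H_\lambda).$$
On $\mathcal K$ we have $U_t=e^{-it\hat h/\lambda}$.

**Lemma 8.** On any chart where $|\Omega|<L$, including charts at walls,
$$h\sharp v=v\sharp\Omega+\lambda(v\Theta+v^\perp)+O(\lambda^2),\qquad\pi v^\perp=0,\qquad\Theta=\Theta^*.\tag{7}$$

*Proof.* Expanding the Moyal products and using (2) gives
$$(R-\zeta A)\sharp\phi=A\sharp\phi\sharp(\Omega-\zeta)+\lambda\eta+O(\lambda^2).\tag{8}$$
The map $(R-\zeta A)\sharp$ is injective on $\mathfrak d$-valued series, so its right inverse $G\sharp$ is also a left inverse.

Put $\tilde v=B^{-1}\sharp\phi=v+O(\lambda)$. Multiply (8) by $B^{-1}\sharp G$ on the left and by $(\Omega-\zeta)^{-1}$ on the right, in the ♯ sense. This yields
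$$\varrho_\zeta\sharp\tilde v-\tilde v\sharp(\Omega-\zeta)^{-1}=-\lambda(\Omega-\zeta)^{-1}(H-\zeta)^{-1}B^*\eta+O(\lambda^2).$$
After pointwise multiplication by $v^*$, the right side becomes $-\lambda(\Omega-\zeta)^{-2}\Theta+O(\lambda^2)$. The Helffer–Sjöstrand integral, with $g(\Omega)=\Omega$ and $g'(\Omega)=1$, then gives
$$v^*(h\sharp\tilde v-\tilde v\sharp\Omega)=\lambda\Theta+O(\lambda^2).$$
Since $v^*(h_0-\Omega)=0$, we may replace $\tilde v$ by $v$. This proves the expansion.

It follows that $v^*\sharp h\sharp v=\Omega\,(v^*\sharp v)+\lambda\Theta+O(\lambda^2)$. Both Moyal products are self-adjoint, so Θ is too. ∎

By (6), a change of frame $v\mapsto v\mathsf u$ changes Θ to $\mathsf u^*\Theta\mathsf u-i\mathsf u^*\{\Omega,\mathsf u\}$. Hence $\mathcal T_t$ is well defined and unitary.

## 5. Proof of Theorem 2

Say that an operator family $Z_\sigma$ is *$O(\delta)$ on average* if
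$$\Big|\int_0^t\langle U_\sigma u',Z_\sigma U_\sigma u\rangle\,d\sigma\Big|\le C\delta$$
for $|t|\le T$ and all unit vectors $u,u'\in\mathcal K$. This property is preserved by taking adjoints. Differentiating $\langle U_\sigma u',Y_\sigma U_\sigma u\rangle$ in σ gives the following principle.

**(∗)** If $Y_\sigma$ and $\partial_\sigma Y_\sigma$ are $O(\delta)$ in norm, then $\frac i\lambda[\hat h,Y_\sigma]$ is $O(\delta)$ on average.

Taking $Y_\sigma=\lambda\mathrm{Op}(c_\sigma)$ shows that $\mathrm{Op}([h_0,c_\sigma])$ is $O(\lambda)$ on average whenever $c_\sigma$ and $\partial_\sigma c_\sigma$ are bounded in $\mathcal S$.

**Lemma 9 (averaging).** Let $x_0\in X$ have order $m$ and $|\Omega(x_0)|<L$. Take a small enough chart around $x_0$, lying over $\mathcal U$, with $\pi=\pi_j$. Let $b_\sigma=(1-\pi)b_\sigma\pi$ be supported in a fixed compact subset of $\mathcal U$, with $b_\sigma$ and $\partial_\sigma b_\sigma$ bounded in $\mathcal S$. Then $\mathrm{Op}(b_\sigma)$ is $O(\lambda^{1/(m+1)})$ on average.

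*Proof.* We drop σ from the notation. Put $\Pi=\sum_l\pi_l$ and split $b=(1-\Pi)b+\sum_{l\neq j}\pi_lb$.

*Step 1: the distant spectrum.* Since $\kappa(H_\lambda)=1$ on $\mathcal K$, we may replace $(1-\Pi)b$ by $\kappa(H)(1-\Pi)b$ at the cost of $O(\lambda)$. This symbol equals $[h_0,c]$ for the smooth symbol
$$c=\kappa(H)(H-\Omega_j)^{-1}(1-\Pi)b .$$
So its quantization is $O(\lambda)$ on average. This settles the case $m=0$.

*Step 2: commutators.* It remains to treat $b=\pi_lb\pi_j$ with $l\ne j$. Put $m'=m_{lj}\in[1,m]$ and $\delta=\lambda^{1/(m'+1)}$, so that $\lambda/\delta\le\delta$. Write ≡ for equality up to $O(\delta)$ in norm.

By (1), all the brackets $\{\Omega_\nu,s\}$, $\nu=1,\dots,n$, agree on $\{s=0\}$. Shrink $\mathcal U$ and change the sign of $s$ if necessary. We may then assume that these brackets are positive on $\mathcal U$, that $|\Omega_\nu|<L$ there, and that $s$ extends to a real scalar symbol. Put $S=\mathrm{Op}(s)/\delta$.

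Let $F$ be arctan or a bounded rational function without real poles. Then $F'(\xi)=\int e^{i\tau\xi}\varphi(\tau)\,d\tau$ with $(1+|\tau|)\varphi\in L^1$. For any ΨDO $Z$,
$$[Z,F(S)]=\int\varphi(\tau)\int_0^1e^{i(1-\vartheta)\tau S}[Z,S]e^{i\vartheta\tau S}\,d\vartheta\,d\tau .$$
Since $s$ is scalar, $[Z,S]=O(\lambda/\delta)$ and $[[Z,S],S]=O(\lambda^2/\delta^2)$. Moving the last exponential to the left gives $[Z,F(S)]=F'(S)[Z,S]+O(\lambda^2/\delta^2)$. Therefore
$$[Z,F(S)]\equiv0,\qquad\frac{i\delta}\lambda[\hat h,F(S)]\equiv F'(S)\,\mathrm{Op}(\{h_0,s\}).\tag{9}$$

*Step 3: the time spent near the wall.* Take a real $\theta\in C_c^\infty(\mathcal U)$ equal to 1 on the support of $b$. Put $C_\nu=\mathrm{Op}(\theta\{\Omega_\nu,s\}^{-1/2}\pi_\nu)$. Its symbol commutes with $h_0$, so $[\hat h,C_\nu]=O(\lambda)$.

Differentiating $h_0\pi_\nu=\Omega_\nu\pi_\nu$ gives $\pi_\nu\{h_0,s\}\pi_\nu=\{\Omega_\nu,s\}\pi_\nu$. Hence, by (9),
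$$\frac i\lambda[\hat h,\delta\,C_\nu\arctan(S)\,C_\nu]\equiv C_\nu(1+S^2)^{-1}\mathrm{Op}(\{h_0,s\})C_\nu\equiv\mathrm{Op}(\theta\pi_\nu)(1+S^2)^{-1}\mathrm{Op}(\theta\pi_\nu).$$
Apply (∗) and sum over ν. With $M=\mathrm{Op}(\theta\Pi)$, we obtain
$$\int_{-T}^T\|(S+i)^{-1}MU_\sigma u\|^2\,d\sigma\le C\delta\|u\|^2,\qquad u\in\mathcal K.\tag{10}$$

Now suppose $|F_1(\xi)|\le C(1+\xi^2)^{-1}$, and let $d=d\,\theta\Pi$ be bounded in $\mathcal S$. By (9),
$$MF_1(S)\mathrm{Op}(d)\equiv M(S-i)^{-1}\,\big[(1+S^2)F_1(S)\mathrm{Op}(d)\big]\,(S+i)^{-1}M.$$
The factor in square brackets is bounded. By (10) and Cauchy–Schwarz, $MF_1(S)\mathrm{Op}(d)$ is $O(\delta)$ on average.

*Step 4: integration by parts.* Put $c=-ib/e_{lj}$. Then $i[h_0,c]=s^{m'}b$. Since $\delta^{m'+1}=\lambda$,
$$\frac{i\delta}\lambda[\hat h,\mathrm{Op}(c)]\equiv S^{m'}\mathrm{Op}(b).$$
Take $F(\xi)=\xi^{m'}/(1+\xi^{2m'})$. Using (9), $[\hat h,M]=O(\lambda)$ and $M\mathrm{Op}(b)\equiv\mathrm{Op}(b)$, we get
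$$\frac i\lambda[\hat h,\delta MF(S)\mathrm{Op}(c)]\equiv\mathrm{Op}(b)-M(1+S^{2m'})^{-1}\mathrm{Op}(b)+MF'(S)\mathrm{Op}(\{h_0,s\}c).$$
The left side is $O(\delta)$ on average by (∗). The last two terms are $O(\delta)$ on average by Step 3. Hence so is $\mathrm{Op}(b)$. ∎

*Proof of Theorem 2.* Take $\kappa_0\in C_c^\infty(-L,L)$ equal to 1 near $\Omega(K)$. Then $\widehat{a_\sigma}=\kappa_0(H_\lambda)\widehat{a_\sigma}\kappa_0(H_\lambda)+O(\lambda)$. It therefore suffices to estimate matrix elements between vectors $u,u'\in\mathcal K$. For these,
$$\langle u',(U_t^*\hat aU_t-\widehat{a_t})u\rangle=\int_0^t\langle U_\sigma u',\mathcal D(a_{t-\sigma})U_\sigma u\rangle\,d\sigma,\qquad\mathcal D(a)=\frac i\lambda[\hat h,\hat a]-\widehat{\mathcal La}.$$

The map $\mathcal D$ is linear. Use a finite partition of unity subordinate to charts from Lemma 9, centred at points of $K$. This reduces us to a smooth family $a=v\alpha v^*$ supported in one chart.

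Write $v\sharp\alpha\sharp v^*=a+\lambda a'+O(\lambda^2)$. Equation (7) and its adjoint give
$$\frac i\lambda(h\sharp a-a\sharp h)-\mathcal La=-i[h_0,a']+iv^\perp\alpha v^*-iv\alpha(v^\perp)^*+O(\lambda).\tag{11}$$
After quantization, the first term on the right is $O(\lambda)$ on average. Lemma 9 applies to the second term and to the adjoint of the third. ∎

## 6. Proof of Theorem 3

*Step 1: existence of μ.* By a diagonal argument, $\langle u_\lambda,\hat au_\lambda\rangle$ converges along a subsequence for all $a\in C_c^\infty(X^\circ,\operatorname{End}E)$. The limit is nonnegative on squares, since $\widehat{a^*a}=\hat a^*\hat a+O(\lambda)$.

If $a\ge0$ and χ is a real cutoff equal to 1 on its support, then $a+\epsilon\chi^2=(\chi\sqrt{a+\epsilon})^2$. So the limit is a positive functional, and it is given by a measure μ. For scalar $0\le\chi\le1$,
$$0\le\lim\|u_\lambda-\hat\chi u_\lambda\|^2=1-\int(2\chi-\chi^2)\,d\operatorname{tr}\mu\le1-\int\chi\,d\operatorname{tr}\mu .\tag{12}$$
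In particular, $\operatorname{tr}\mu$ has mass at most 1.

*Step 2: no energy is lost.* Fix $T,\epsilon>0$. Choose $\psi\in C_c^\infty(\mathbb R,[0,1])$, equal to 1 near 0, with $\limsup\|(1-\psi(H_\lambda))u_\lambda\|\le\epsilon$. Choose a compact set $\mathcal C\subset P\setminus\mathcal N$ with $w(\mathcal C)\ge1-\epsilon$.

Since $\mathcal C$ avoids $\{k=0\}$, Lemma 5 lets us split $\psi=\psi_0+\psi_1$ into smooth nonnegative functions such that:

- $\psi_1$ vanishes near 0;
- $\psi_0(H(z))$ is the projection onto $\ker H(z)$ for $z$ near $\mathcal C$.

Consider the set of $z$ for which some $(z,\omega)\in\Sigma\setminus(X^\circ\cap X_T)$ has $\omega\in\operatorname{supp}\psi_1$. It is closed and disjoint from $\mathcal C$. Take $\theta\in C_c^\infty(P,[0,1])$ equal to 1 on $\mathcal C$ and supported close to it. Then
$$\theta\,\psi_1(H)=[\chi],\qquad\chi=(\theta\circ p)\,\psi_1(\Omega)\in C_c^\infty(X^\circ\cap X_T).$$

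Let $\Lambda(k)$ be the projection onto $\ker R(k)$, multiplied by a periodic cutoff in $k$ that vanishes near $k=0$ and equals 1 on $\operatorname{supp}\theta$. Then $\Lambda\in\mathcal S$. Since $B\ker H=\ker R$,
$$\theta\,\psi_0(H)=\theta\,\psi_0(H)\,B^*\Lambda B^{-*}.$$
The operator $\mathrm{Op}(\Lambda)$ is a scalar Fourier multiplier times the projection onto gradient fields. It therefore annihilates $B_\lambda^{-*}u_\lambda$.

It follows that $\mathrm{Op}(\theta)\psi(H_\lambda)u_\lambda=\hat\chi u_\lambda+O(\lambda)$, and so
$$\int\chi\,d\operatorname{tr}\mu\ge\int\theta\,dw-\epsilon\ge1-2\epsilon .$$
As $T$ and ϵ are arbitrary, $\operatorname{tr}\mu$ is a probability measure carried by $X_\infty$.

*Step 3: propagation.* By (12) and Theorem 2, uniformly for $|t|\le T$,
$$U_tu_\lambda=\widehat{\chi_{-t}}\,U_tu_\lambda+O(\sqrt\epsilon)+o(1).$$
Up to the same error, we may therefore replace $f$ in (3) by
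$$[\chi_{-t}]\,f\,[\chi_{-t}]=[\chi_{-t}^2\,\pi f\pi]+b_t .$$
Here $b_t$ collects the terms that couple distinct points over the same $z$. It vanishes if $f$ is scalar.

In general, insert a partition of unity in the right-hand factor $[\chi_{-t}]$. This writes $b_t$ as a finite sum of symbols of the kind in Lemma 9. So its contribution tends to zero after integration against a test function of $t$.

By Theorem 2, the first term contributes
$$\big\langle u_\lambda,\mathrm{Op}\big([\chi^2(\pi f\pi)_t]\big)u_\lambda\big\rangle+o(1)\longrightarrow\int\chi^2\operatorname{tr}\big((\pi f\pi)_t\,d\mu\big).$$
The convergence is uniform in $t$, because these symbols form a compact family. Since $\|(\pi f\pi)_t\|\le\sup\|f\|$, letting $\epsilon\to0$ proves (3). ∎

## 7. Proof of Theorem 4

*Step 1: the algebra.* The map $q$ is local, and its leading term is the identity on $\operatorname{End}E$. By induction on the order, it is a bijection from formal series of sections of $\operatorname{End}E$ onto the series $b$ with $b=\pi_\lambda\sharp b\sharp\pi_\lambda$. So $f^\flat$ is well defined, and we may define
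$$q(a\star b)=q(a)\sharp q(b),\qquad q(\mathcal L_\lambda a)=\frac i\lambda\big(h\sharp q(a)-q(a)\sharp h\big).$$
There is no $\lambda^{-1}$ term, because $h_0$ is scalar on $E$. By Lemma 7, $\mathcal L_\lambda$ does not depend on the choice of $g$. It is a derivation of ⋆. Multiplying (11) by π on both sides shows that its leading term is $\mathcal L$.

The equation $\partial_ta=\mathcal L_\lambda a$ is a triangular system of inhomogeneous linear ODEs along rays. Its solution operator $e^{t\mathcal L_\lambda}$ moves supports by $\Phi_{-t}$. By uniqueness of solutions, it respects ⋆.

*Step 2: the estimate.* Let $(a,t)$ be as in Theorem 2, with $K\subset X^\circ$ and $a$ now a formal series. Repeat the first paragraph of the proof of Theorem 2 with $Q_{N+1}(e^{\sigma\mathcal L_\lambda}a)$ in place of $\widehat{a_\sigma}$.

Inserting $\kappa_0(H_\lambda)$ now costs $O(\lambda^{N+1})$, because $\kappa_0^\sharp\,\sharp\,\pi_\lambda=\pi_\lambda$. The defect $\mathcal D$ is $O(\lambda^N)$ in norm, by the definition of $\mathcal L_\lambda$. Hence
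$$U_t^*Q_N(a)U_t=Q_N(e^{t\mathcal L_\lambda}a)+O(\lambda^N).\tag{13}$$

Put $\chi^-=e^{-t\mathcal L_\lambda}\chi$. Modulo $O(\lambda^N)$,
$$\begin{aligned}Q_N(\chi)U_t^*\mathrm{Op}(f)U_tQ_N(\chi)&=U_t^*Q_N(\chi^-)\mathrm{Op}(f)Q_N(\chi^-)U_t\\&=U_t^*Q_N(\chi^-\star f^\flat\star\chi^-)U_t\\&=Q_N(\chi\star e^{t\mathcal L_\lambda}f^\flat\star\chi).\end{aligned}$$
The first and third lines use (13). The second uses the injectivity of $p$. By ♯-orthogonality, $Q_N$ is multiplicative modulo $\lambda^N$. This proves (4).

For a uniformly isolated bounded band, the contour formula for $\pi_\lambda$ shows that all coefficients are bounded together with their derivatives. The same proof then works without compact supports.

*Step 3: rank one.* The following local computation is in the spirit of [LF, ST]. Put
$$v_\lambda=\pi_\lambda\sharp v\sharp(v^*\sharp\pi_\lambda\sharp v)^{-1/2},$$
where the power is the ♯-binomial series. Then $v_\lambda^*\sharp v_\lambda=1$. Also $v_\lambda\sharp v_\lambda^*=\pi_\lambda$, since the difference is an idempotent with zero leading term.

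Hence $\iota(b)=v_\lambda^*\sharp b\sharp v_\lambda$ is multiplicative on series that ♯-commute with $\pi_\lambda$. By (7), $\iota(h)=\Omega+\lambda\Theta+O(\lambda^2)$. For scalar $a$,
$$\iota(q(a))=a+v_\lambda^*\sharp(a\sharp v_\lambda-v_\lambda\sharp a)=a-\lambda\mathcal A(V_a)+O(\lambda^2).$$
For scalar symbols, $i/\lambda$ times the Moyal commutator is the Poisson bracket up to $O(\lambda^2)$. Applying ι to the definition of $\mathcal L_\lambda$ therefore gives, at order λ,
$$\mathcal L_1a-\mathcal A([V_\Omega,V_a])=\{\Theta,a\}-V_\Omega\big(\mathcal A(V_a)\big).$$
Since $\{\Theta,a\}=\{\Omega^{(1)},a\}+V_a(\mathcal A(V_\Omega))$, this reads
$$\mathcal L_1a=\{\Omega^{(1)},a\}-d\mathcal A(V_\Omega,V_a).$$

So $\mathcal L+\lambda\mathcal L_1$ is the vector field (5). By smooth dependence of its flow on λ, the function $(f_0^\flat+\lambda f_1^\flat)\circ\Phi_t^\lambda$ agrees with the first two terms of $e^{t\mathcal L_\lambda}f^\flat$ up to $O(\lambda^2)$, with all derivatives. ∎

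## 8. Comparison with De Nittis–Lein, and scope

**Their scalar theorem is a special case.** In their setting $v$ can be chosen to depend only on $k$. The series $\mathsf H=B^*\sharp R\sharp B=H+\lambda H_1$ is their symbol $\mathcal M_\lambda$, conjugated by $W^{1/2}$. By (8), Θ is the coefficient of λ in $v^*(\mathsf H\sharp v-v\sharp\Omega)$, which is $v^*H_1v-\mathcal A(V_\Omega)$.

So $\Omega^{(1)}=v^*H_1v$, which is their correction to the dispersion relation. Formula (5) gives their ray equations up to $O(\lambda^2)$, with anomalous velocity $-\lambda(\nabla_k\times\mathcal A)\times\nabla_r\Omega$. Theorem 4 with $\chi=1$ and $N=2$ is then [DL, Theorem 3.7(i)].

**Their non-scalar statement needs a correction.** Part (ii) of their theorem composes the operator-valued symbol $f_{\rm ro}=(v^*fv)\,\pi+O(\lambda)$ with the flow. This also moves the projection π.

For $f=\mathrm{id}$ and a wave packet at $(r_0,k_0)$, that formula predicts that the conserved energy is multiplied by $|\langle v(k_0),v(k(t))\rangle|^2$. It therefore fails at leading order whenever the eigenspace turns along the ray. Theorem 4 instead transports the scalar $f_0^\flat+\lambda f^\flat_1$, along the same flow as for scalar observables.

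**Crystals with no isolated band.** Suppose $W$ is invariant under all translations in a direction $e$, as in a layered or columnar crystal. Then $H(z)$ commutes with the eigenprojections $P_\nu$ of $-ie\cdot\nabla_y$.

For a globally isolated band, the rank of $P_\nu\pi(k)$ would be independent of $k$, by continuity. By equivariance it would be invariant under $\nu\mapsto\nu+e\cdot\gamma^*$. This forces π to have infinite rank, contradicting Lemma 5. So [DL, Theorem 3.7] is vacuous for these crystals, whereas Theorems 1–3 apply to all of them.

**Scope.** Suppose (An) holds and there are no walls, for example because the bands cross only at points and along curves in $k$. Then Theorems 1 and 4 give the expansion to all orders near almost every ray.

Through walls, only the leading order is proved. The exponent $1/(m+1)$ is the one known from the adiabatic theorem with crossings [BF]. For $m=1$ it matches the size of the transitions computed in [FLR1], but I do not prove that it is optimal for Maxwell's equations. Theorem 3 carries no rate, and nothing is claimed for fields that concentrate on the null set $\mathcal N$.

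## References

- [AFFGP] L. Ambrosio, A. Figalli, G. Friesecke, J. Giannoulis, T. Paul, *Semiclassical limit of quantum dynamics with rough potentials and well-posedness of transport equations with measure initial data*, Comm. Pure Appl. Math. 64 (2011).
- [Ai] M. Aizenman, *A sufficient condition for the avoidance of sets by measure preserving flows in ℝⁿ*, Duke Math. J. 45 (1978).
- [As] M. Assal, *Long time semiclassical Egorov theorem for ℏ-pseudodifferential systems*, arXiv:1602.06856.
- [Au] H. Aubertin, *On the size of the defect set of an analytic matrix field*, arXiv:2611.16660.
- [BF] M. Born, V. Fock, *Beweis des Adiabatensatzes*, Z. Phys. 51 (1928).
- [BG] J. Bolte, R. Glaser, *A semiclassical Egorov theorem and quantum ergodicity for matrix valued operators*, arXiv:math-ph/0204018.
- [DFJ] T. Duyckaerts, C. Fermanian Kammerer, T. Jecko, *Degenerated codimension 1 crossings and resolvent estimates*, arXiv:0811.2103.
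- [DL] G. De Nittis, M. Lein, *Derivation of ray optics equations in photonic crystals via a semiclassical limit*, arXiv:1502.07235.
- [DS] M. Dimassi, J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit*, Cambridge University Press, 1999.
- [FLR1] C. Fermanian Kammerer, C. Lasser, D. Robert, *Propagation of wave packets for systems presenting codimension one crossings*, arXiv:2001.07484.
- [FLR2] C. Fermanian Kammerer, C. Lasser, D. Robert, *Asymptotic initial value representation of the solutions of semi-classical systems presenting smooth codimension one crossings*, arXiv:2305.17053.
- [GMMP] P. Gérard, P. Markowich, N. Mauser, F. Poupaud, *Homogenization limits and Wigner transforms*, Comm. Pure Appl. Math. 50 (1997).
- [Ha] G. Hagedorn, *Molecular propagation through electron energy level crossings*, Mem. Amer. Math. Soc. 111 (1994).
- [KP] K. Kurdyka, L. Paunescu, *Hyperbolic polynomials and multiparameter real-analytic perturbation theory*, Duke Math. J. 141 (2008).
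- [LF] R. Littlejohn, W. Flynn, *Geometric phases in the asymptotic theory of coupled wave equations*, Phys. Rev. A 44 (1991).
- [LT] C. Lasser, S. Teufel, *Propagation through conical crossings: an asymptotic semigroup*, Comm. Pure Appl. Math. 58 (2005).
- [MP] P. Markowich, F. Poupaud, *The Maxwell equation in a periodic medium: homogenization of the energy density*, Ann. Scuola Norm. Sup. Pisa 23 (1996).
- [PR] A. Parusiński, G. Rond, *Multiparameter perturbation theory of matrices and linear operators*, arXiv:1807.04242.
- [PST] G. Panati, H. Spohn, S. Teufel, *Space-adiabatic perturbation theory*, arXiv:math-ph/0201055.
- [ST] H.-M. Stiepan, S. Teufel, *Semiclassical approximations for Hamiltonians with operator-valued symbols*, arXiv:1201.4608.
- [Te] S. Teufel, *Adiabatic Perturbation Theory in Quantum Dynamics*, Lecture Notes in Math. 1821, Springer, 2003.
- [WW] A. Watson, M. Weinstein, *Wavepackets in inhomogeneous periodic media: propagation through a one-dimensional band crossing*, Comm. Math. Phys. 363 (2018).
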